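\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\begin{proof}[\bf Proof]}{\end{proof}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\la}{\lambda}

\title{A short proof of the asymptotic formula for strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'erez-Gim\'enez and Wormald found the asymptotic number of strongly connected
digraphs with $n$ vertices and $m$ arcs when $m-n\to\infty$ and $m=O(n\log n)$.
We give a short, self-contained proof of their formula in this whole range, with
or without loops. Strongly connected multidigraphs are counted by one argument
that works at all densities, and the count of simple digraphs is then deduced from
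the resulting formula.
\end{abstract}

\section{Introduction}\label{s:intro}

A digraph is \emph{strongly connected} if each vertex can be reached from every
other by a directed path. Let $S(n,m)$ be the number of strongly connected
digraphs on the vertex set $[n]=\{1,\dots,n\}$ with $m$ arcs, where loops are
permitted and multiple arcs are not. Wright~\cite{Wright} studied $S(n,m)$ for
bounded $m-n$, and Pal\'asti~\cite{Palasti} found its asymptotics for
$m\ge n\log n-O(n)$. The range in between was settled by P\'erez-Gim\'enez and
Wormald~\cite{PGW}. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[P\'erez-Gim\'enez and Wormald]\label{t:main}
Put $c=m/n$, and let $\la>0$ satisfy $c=\la e^\la/(e^\la-1)$. Then, uniformly for
$m-n\to\infty$ and $m=O(n\log n)$,
\begin{equation}\label{eq:main}
S(n,m)\sim\frac{(m-1)!\,(e^\la-1)^{2n}}{2\pi(1+\la-c)\la^{2m}}\,e^{-\la^2/2}\,
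\frac{e^\la(e^\la-1-\la)^2}{(e^{2\la}-e^\la-\la)(e^\la-1)}.
\end{equation}
\end{thm}

The same argument gives their loop-free version.

\begin{thm}[P\'erez-Gim\'enez and Wormald]\label{t:loopfree}
Uniformly in the same range, the number $S_0(n,m)$ of strongly connected
loop-free digraphs on $[n]$ with $m$ arcs is asymptotic to the right side
of~\eqref{eq:main} multiplied by $\exp(-c(1-e^{-\la})^2)$.
\end{thm}

The proof in~\cite{PGW} first counts the digraphs with all in- and outdegrees
positive, using McKay's formula for given degrees. It then treats strong
connectedness by three arguments: an exploration and a Poisson limit when $c$ is
bounded and bounded away from $1$, a second exploration on a kernel when $c\to1$,
and switchings with stochastic domination when $c\to\infty$.
Pittel~\cite{Pittel} independently treated loop-free digraphs with $m=O(n)$. He
obtained an explicit error term, which we do not pursue. We know of no other
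proof.

Both papers impose simplicity from the start. We impose it last, and this helps
in three ways. First, for multidigraphs with given degrees, the probability of
avoiding the main obstructions (cycles with no exit or no entrance) has an exact
formula with two terms. Second, the heads and tails of the arcs are independent,
and all other obstructions are excluded by one union bound, valid for every $c$.
These two steps occupy Section~\ref{s:multi}. Third, duplicating an arc has no
effect on strong connectedness. Hence the factor $e^{-\la^2/2}$ can be found by
comparing the numbers of strongly connected multidigraphs for nearby values
of~$m$. This takes a few lines in each of Sections~\ref{s:sparse}
and~\ref{s:dense}. The only outside results used are textbook ones, such as
Lyapunov's central limit theorem and the method of moments.

Several ingredients come from earlier work. Truncated Poisson degrees and the
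division of obstructions into cycles and complex sets are common
to~\cite{PGW,Pittel}. Lemma~\ref{l:surj}(a) is a known estimate
(Good~\cite{Good}; Pittel and Wormald~\cite{PW}), and the count in
Lemma~\ref{l:thin} appears in~\cite[Section~5]{PGW}; we prove both.
Proposition~\ref{p:complex} is an analogue of~\cite[Theorem~3.1]{Pittel}. It
uses Pittel's idea of gaining a factor from the absence of isolated cycles, and
the comparison, made in~\cite[Section~4]{PGW}, between the arcs leaving a set of
vertices and the vertices hit by a set of arcs. Amri and Chassaing~\cite{AC}
read a random surjection as a conditioned coupon collector in order to count
accessible automata, and we read it in the same way. Inclusion-exclusion over
source components goes back to Robinson (see~\cite{PD}), and a one-sided relative
of Lemma~\ref{l:exact} is familiar from proofs of Cayley's formula
(see~\cite{HHLW}). Counting multigraphs before graphs is a standard
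strategy~\cite{JKLP}.

\section{Basics and notation}\label{s:basics}

Put $r=m-n$. To establish uniformity it is enough to consider an arbitrary
sequence of pairs $(n,m)$ with $n\to\infty$ and $r\to\infty$, and we do so
throughout. No upper bound on $m$ is needed in this section or the next. We write
$[x]_k=x(x-1)\cdots(x-k+1)$.

\subsection{Truncated Poisson distribution}

Let $g(x)=(e^x-1)/x$ and
\[
\gamma(x)=\frac{xe^x}{e^x-1}=1+\frac{xg'(x)}{g(x)}
=x+\frac1{g(x)}=\frac x2+\frac x2\coth\frac x2 .
\]
The last two forms show that $1/2\le\gamma'(x)\le1$ for $x>0$. Also
$\gamma(0+)=1$ and $\gamma(\la)=c=1+r/n$.

Let $Y,Y_1,Y_2,\dots$ be independent Poisson variables of parameter $\la$, each
conditioned to be positive, and put
\[
a=\pr(Y=1)=\frac{\la}{e^\la-1}=c-\la=ce^{-\la}.
\]
Then $\ex Y=c$, $\ex Y^2=c(1+\la)$ and
$\sigma^2:=\var\,Y=c(1-a)=\la\gamma'(\la)$. The bounds on $\gamma'$ give
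\begin{equation}\label{eq:sizes}
\frac rn\le\la\le\frac{2r}n,\qquad \frac\la2\le\sigma^2\le\la,\qquad
\frac r2\le m(1-a)\le 2r .
\end{equation}
Suppressing the dependence on $n$, define
\begin{equation}\label{eq:Phi}
\Phi(m)=\frac{(e^\la-1)^n}{\la^m}=\min_{x>0}\frac{(e^x-1)^n}{x^m}.
\end{equation}
The minimum is at $\la$ because the logarithmic derivative is
$(n\gamma(x)-m)/x$.

\begin{lem}\label{l:surj}
{\rm(a)} The number of surjections $[m]\to[n]$ is asymptotic to
$m!\,\Phi(m)/\sqrt{2\pi m(1-a)}$.

{\rm(b)} Let $d_1,\dots,d_n$ be the fibre sizes of a uniformly random surjection
$[m]\to[n]$. There is a constant $C$ such that, for large $n$, all
$s\le\lceil n/2\rceil$ and all functions $F\ge0$,
\[
\ex F(d_1,\dots,d_s)\le C\,\ex F(Y_1,\dots,Y_s).
\]
\end{lem}

\begin{pf}
If $y_1,\dots,y_n$ are positive with sum $m$, the number of surjections with these
fibre sizes is $m!/\prod y_i!=m!\,\Phi(m)\prod\pr(Y_i=y_i)$. In particular,
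$(d_i)$ is distributed as $(Y_i)$ conditioned on having sum $m$. Since
$n\sigma^2=m(1-a)\le n\la$, both parts follow from
\begin{equation}\label{eq:llt}
\pr\Big(\sum_{i\le n}Y_i=m\Big)\sim\frac1{\sigma\sqrt{2\pi n}},\qquad
\max_\ell\,\pr\Big(\sum_{s<i\le n}Y_i=\ell\Big)=O\Big(\frac1{\sqrt{n\la}}\Big).
\end{equation}

Let $\varphi(\tau)=\ex e^{\mathrm i\tau(Y-c)}$. As $g(z)=\int_0^1e^{zu}\,du$, we
have $|g(z)|\le g(\operatorname{Re}z)$. Moreover
$e^{-x/2}g(x)=\sinh(x/2)/(x/2)$ increases with $|x|$. So for $|\tau|\le\pi$,
\[
|\varphi(\tau)|=\frac{|g(\la e^{\mathrm i\tau})|}{g(\la)}
\le e^{-\la(1-\cos\tau)/2}\le e^{-\la\tau^2/\pi^2}.
\]
Fourier inversion now gives the second estimate in~\eqref{eq:llt}. The first
probability equals $\frac1{2\pi}\int_{-\pi}^\pi\varphi(\tau)^n\,d\tau$. After
the substitution $\tau=x/(\sigma\sqrt n)$, the integrand is dominated by
$e^{-x^2/\pi^2}$. It tends to $e^{-x^2/2}$ by Lyapunov's theorem, because
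\[
\ex|Y-c|^3=O(\la+\la^{3/2})=o(\sigma^3\sqrt n).
\]
Here the first bound follows from $\ex(Y-1)^3=O(\la)$ when $\la\le1$, and from the
Poisson fourth central moment $\la+3\la^2$ when $\la\ge1$. The second uses
$n\la\ge r\to\infty$. Dominated convergence completes the proof.
\end{pf}

\subsection{Probability spaces of multidigraphs}

A \emph{multidigraph} on $[n]$ with $m$ labelled arcs is a pair of maps
$t,h:[m]\to[n]$, arc $j$ having tail $t(j)$ and head $h(j)$. The outdegrees
$d^+_v$ and indegrees $d^-_v$ are the fibre sizes of $t$ and $h$. We denote by $D$
the random multidigraph in which $t$ and $h$ are independent uniformly random
surjections.

In the \emph{pairing model} for given nonnegative degrees, vertex $v$ has $d^+_v$
out-points and $d^-_v$ in-points, and the arcs are given by a uniformly random
matching of out-points with in-points. Such a matching can be produced by
numbering each kind of point at random and matching equal numbers. So, apart from
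the arc labels, this model is the same as a uniformly random pair $(t,h)$ with the
given degrees.

All cycles are directed, and a loop counts as a cycle. Call a vertex \emph{thin} if
its in- and outdegree are both $1$, and a cycle \emph{isolated} if all its vertices
are thin. To \emph{suppress} a thin vertex $v$ without a loop is to delete it and
replace its arcs $uv$ and $vw$ by $uw$.

\begin{lem}\label{l:thin}
Consider a pairing model with $\mu\ge1$ arcs, $z$ thin vertices, and $\nu$ vertices
whose in- and outdegree are both positive. The probability that there is no
isolated cycle is
\[
\frac{\mu-z}{\mu}\le\frac{3(\mu-\nu)}{\mu}.
\]
If $z<\mu$ then, conditional on this event, suppressing all thin vertices gives a
uniformly random pairing of the remaining points.
\end{lem}

\begin{pf}
Among the $\nu$ vertices, at most $\mu-\nu$ have outdegree greater than $1$, and
likewise for indegree. So $z\ge\nu-2(\mu-\nu)$, which is the inequality. If $z=\mu$
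there is always an isolated cycle, so let $z<\mu$. Suppressing a given thin vertex
is a $(\mu-1)$-to-one map from the pairings with no loop at that vertex onto the
pairings of the other points, and it preserves the presence or absence of isolated
cycles. By induction, each of the $(\mu-z)!$ final pairings comes from exactly
$[\mu-1]_z$ pairings without isolated cycles. Finally,
$[\mu-1]_z(\mu-z)!/\mu!=(\mu-z)/\mu$.
\end{pf}

\section{Asymptotic enumeration of strongly connected multidigraphs}\label{s:multi}

Let $M(m)$ be the number of strongly connected multidigraphs on $[n]$ with $m$
labelled arcs. In this section we prove the following.

\begin{thm}\label{t:multi}
If $n\to\infty$ and $m-n\to\infty$, then
\[
M(m)\sim\frac{m!\,(m-1)!}{2\pi}\,\Phi(m)^2\,\kappa(\la),
\qquad\text{where}\quad\kappa(\la)=\frac{1-a}{1-a^2/c}.
\]
\end{thm}

\subsection{Sink-cycles and source-cycles}

A cycle is a \emph{sink-cycle} if all its vertices have outdegree $1$, and a
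\emph{source-cycle} if they all have indegree $1$. As in~\cite{PGW}, a cycle of
either kind is an \emph{s-cycle}. Let $z$ be the number of thin vertices of $D$, and
put
\[
m'=m-z,\qquad A=\sum_{v:\,d^+_v\ge2}d^-_v,\qquad B=\sum_{v:\,d^-_v\ge2}d^+_v .
\]
Then $A,B\le m'$ and $m'\ge r$, while $m'\le3r$ by Lemma~\ref{l:thin}.

\begin{lem}\label{l:exact}
Let $r\ge2$. Conditional on its degrees, $D$ has no s-cycle with probability exactly
\begin{equation}\label{eq:exact}
\frac1m\left(\frac{AB}{m'}+\frac{(m'-A)(m'-B)}{m'(m'-1)}\right).
\end{equation}
\end{lem}

\begin{pf}
By Lemma~\ref{l:thin}, $D$ has no isolated cycle with probability $m'/m$. Condition
on this and suppress the thin vertices. We get a uniformly random pairing with $m'$
arcs, which has an s-cycle if and only if $D$ does. Let $U$ and $V$ be its sets of
vertices of outdegree $1$ and of indegree $1$, respectively. They are disjoint, and
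\[
\sum_{v\in U}d^-_v=m'-A,\qquad\sum_{v\in V}d^+_v=m'-B .
\]

We apply inclusion-exclusion to the s-cycles. Distinct s-cycles of a pairing have
no common vertex, so a family of them is described by a permutation of a set
$I\subseteq U$ and a permutation of a set $J\subseteq V$. To realise the family we
must choose one in-point at each vertex of $I$ and one out-point at each vertex
of $J$. It is therefore present with probability
\[
\frac1{[m']_{|I|+|J|}}\prod_{v\in I}d^-_v\prod_{v\in J}d^+_v ,
\]
whatever the two permutations are. The sum of $(-1)^{\text{number of cycles}}$ over
the permutations of a set with at least two elements is zero. So only the terms with
$|I|,|J|\le1$ survive, and the probability of no s-cycle is
\[
1-\frac{m'-A}{m'}-\frac{m'-B}{m'}+\frac{(m'-A)(m'-B)}{m'(m'-1)}.
\]
Multiplying by $m'/m$ gives~\eqref{eq:exact}.
\end{pf}

\begin{prop}\label{p:cycles}
The probability that $D$ has no s-cycle is asymptotic to
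$(1-a)^2/(1-a^2/c)$, which is $\Theta(r/m)$.
\end{prop}

\begin{pf}
Each of $A$, $B$ and $z$ has the form $\sum_v\xi(d^+_v,d^-_v)$. Split this sum into
two halves. Applying Lemma~\ref{l:surj}(b) to $t$ and to $h$, for each half, gives
\[
\ex\Big(\sum_v\xi(d^+_v,d^-_v)-n\,\ex\xi(Y_1,Y_2)\Big)^2
=O\big(n\,\var\,\xi(Y_1,Y_2)\big).
\]
For $A$ and $B$ we have $n\ex\xi=m(1-a)$ and
$n\ex\xi^2=m(1-a)(1+\la)=o(r^2)$, by~\eqref{eq:sizes}. For $z$ we have
$n\ex\xi=na^2$ and $n\var\,\xi\le n(1-a^2)\le4r$. Thus, in probability, $A$ and $B$
equal $m(1-a)+o(r)$, and $m'=m-na^2+o(r)$. Here
$r/2\le m(1-a)\le2r$ and $r\le m-na^2\le5r$. Since $0\le AB/m'\le3r$ always, bounded
convergence gives
\[
\ex\,\frac{AB}{m'}\sim\frac{m^2(1-a)^2}{m-na^2}=\Theta(r).
\]
The second term inside the brackets in~\eqref{eq:exact} lies in $[0,2]$, and the
result follows.
\end{pf}

\subsection{Complex components}

We next show that s-cycles are essentially the only obstructions.

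\begin{prop}\label{p:complex}
The probability that $D$ has no s-cycle and is not strongly connected is $O(1/m)$.
\end{prop}

The proof compares two random variables, defined for $1\le s\le n/2$. The first is
$X_s=\sum_{v\le s}(d^+_v-1)$. For the second, read $h(1),h(2),\dots$ in order, and
call a term a \emph{repeat} if its value has been seen before. Let $W_s$ be the number
of repeats before the $(s+1)$th distinct value appears. A set of $s$ vertices that no
arc leaves needs enough repeats to absorb its surplus arcs. The next lemma shows that
$W_s$ tends to be smaller than $X_s$.

\begin{lem}\label{l:moments}
Let $\theta=11/10$. Uniformly for $1\le s\le n/2$,
\[
\ex\,\theta^{-X_s}=O\big(e^{-0.077\,rs/n}\big),\qquad
\ex\big(W_s\theta^{W_s}\big)=O\Big(\frac{rs^2}{n^2}\,e^{0.07\,rs/n}\Big).
\]
\end{lem}

\begin{pf}
For $\la/\theta\le x\le\la$ we have $\gamma(x)-1\ge r/n-\la/11\ge9r/(11n)$, by
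$\gamma'\le1$ and~\eqref{eq:sizes}. As $\frac9{11}\log\theta>0.077$,
\[
\ex\,\theta^{-(Y-1)}=\frac{g(\la/\theta)}{g(\la)}
=\exp\Big(-\int_{\la/\theta}^\la\frac{\gamma(x)-1}{x}\,dx\Big)\le e^{-0.077\,r/n}.
\]
The first bound now follows from Lemma~\ref{l:surj}(b).

For the second, condition on $h(1),\dots,h(k)$, and suppose that these take $i$
distinct values, where $1\le i\le n/2$. Let $N_v$ be the number of later terms equal
to $v$. Take a seen vertex $u$ and an unseen vertex $v$. Changing the value at a given
later position from $u$ to $v$ is a bijection from the completions of $h$ with value
$u$ there to those with value $v$ there and $N_v\ge2$. Summing over positions, we get
\[
\ex N_u=\ex\big(N_v1_{N_v\ge2}\big)\le2\,\ex(N_v-1).
\]
On the other hand,
\[
\sum_{u\text{ seen}}N_u+\sum_{v\text{ unseen}}(N_v-1)=\rho,
\qquad\text{where }\rho=m-k-(n-i)\le r .
\]
By symmetry $\ex N_u$ is the same for all seen $u$, so $\ex N_u\le2\rho/(n+i)$. The
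later positions are exchangeable. Hence the conditional probability that $h(k+1)$ is a
repeat is
\[
\frac{i\,\ex N_u}{m-k}\le\frac{2i}{n+i}\cdot\frac{\rho}{n-i+\rho}
\le\frac{2i}{n+i}\cdot\frac{r}{n-i+r}=:p_i .
\]
This holds for every history, so $W_s$ is stochastically dominated by a sum
$G=G_1+\dots+G_s$ of independent geometric variables with
$\pr(G_i\ge\ell)=p_i^\ell$ for $\ell\ge0$. Since $(n+i)/(2i)\ge3/2>\theta$,
\[
\frac1{p_i}-\theta=\frac{n^2-i^2}{2ir}+\frac{n+i}{2i}-\theta\ge\frac{3n^2}{8ir},
\qquad\text{so}\qquad
b:=\sum_{i\le s}\frac{p_i}{1-\theta p_i}\le\frac{4rs(s+1)}{3n^2}.
\]
In particular $b\le0.7\,rs/n$ for $n\ge40$. Finally,
\[
\ex\big(W_s\theta^{W_s}\big)\le\ex\big(G\theta^G\big)
=\theta b\prod_{i\le s}\Big(1+\frac{(\theta-1)p_i}{1-\theta p_i}\Big)
\le\theta b\,e^{b/10}.\qedhere
\]
\end{pf}

\begin{proof}[\bf Proof of Proposition~\ref{p:complex}]
Suppose that $D$ has no s-cycle and is not strongly connected. Then it has a strong
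component that no arc leaves, and a different one that no arc enters. One of them,
say $T$, has $s\le n/2$ vertices. Since $t$ and $h$ may be interchanged, at the cost
of a factor $2$ we can assume that no arc leaves $T$. As $T$ is strongly connected
and contains an arc, each of its vertices is the head of an arc from $T$. Thus, for
some $K\subseteq[m]$,
\begin{equation}\label{eq:TK}
t^{-1}(T)=K\qquad\text{and}\qquad h(K)=T .
\end{equation}
Write $|K|=s+j$. Then $j\le r$, and $j\ge1$ because $T$ is not a sink-cycle.

For given $s$ and $j$, symmetry and the independence of $t$ and $h$ show that the
expected number of pairs $(T,K)$ satisfying~\eqref{eq:TK} is
\begin{multline}\label{eq:pairs}
\binom m{s+j}\pr\big(t^{-1}([s])=[s+j]\big)\cdot
\binom ns\pr\big(h([s+j])=[s]\big)\\
=\pr(X_s=j)\,\pr\big(|h([s+j])|=s\big)\le\pr(X_s=j)\,\pr(W_s\ge j).
\end{multline}

Now fix $(T,K)$, and split $D$ into $D_1$, formed by the arcs in $K$, and $D_2$,
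formed by the other arcs. The degrees of $D_1$ and $D_2$ determine both whether
\eqref{eq:TK} holds and whether $t$ and $h$ are surjective. So, conditional
on~\eqref{eq:TK} and these degrees, $D_1$ and $D_2$ are independent pairing models.
All arcs with a given tail lie in the same part, so an isolated cycle of either part
is a sink-cycle of $D$. The vertices with both degrees positive are those of $T$ in
$D_1$, and those outside $T$ in $D_2$. By Lemma~\ref{l:thin}, the conditional
probability that $D$ has no sink-cycle is at most
\[
\frac{3j}{s+j}\cdot\frac{3(r-j)}{n-s+r-j}\le\frac{3j}s\cdot\frac{3r}{m-s}
\le\frac{18\,jr}{sm}.
\]

Combine this with~\eqref{eq:pairs}, the inequality
$j\,\pr(W_s\ge j)\le\theta^{-j}\ex(W_s\theta^{W_s})$ and Lemma~\ref{l:moments}. The
probability in the proposition is at most
\[
\frac{36r}m\sum_{s\le n/2}\frac1s\,\ex\,\theta^{-X_s}\,\ex\big(W_s\theta^{W_s}\big)
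=O\Big(\frac{r^2}{mn^2}\sum_{s\ge1}s\,e^{-0.007\,rs/n}\Big)=O\Big(\frac1m\Big),
\]
since $\sum_{s\ge1}se^{-xs}=(2\sinh(x/2))^{-2}\le x^{-2}$ for all $x>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:multi}]
In a strongly connected multidigraph with $m>n$, both $t$ and $h$ are surjective and
there is no s-cycle. As $1/m=o(r/m)$, Propositions~\ref{p:cycles}
and~\ref{p:complex} and Lemma~\ref{l:surj}(a) give
\[
M(m)\sim\frac{m!^2\,\Phi(m)^2}{2\pi m(1-a)}\cdot\frac{(1-a)^2}{1-a^2/c}.\qedhere
\]
\end{proof}

\paragraph{Note.}
We have $1+\la-c=1-a$, and the last fraction in~\eqref{eq:main} equals
$(1-a)^2/(1-a^2/c)$. So Theorem~\ref{t:main} is now equivalent to
\begin{equation}\label{eq:goal}
m!\,S(n,m)\sim e^{-\la^2/2}M(m).
\end{equation}
By passing to subsequences, it suffices to prove this when $\la$ tends to a finite
limit (possibly $0$) and when $\la\to\infty$. We shall use the fact that $\kappa$ is
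positive and continuous on $(0,\infty)$, with limits $1/3$ at $0$ and $1$ at $\infty$.

\section{Sparse case: $c$ bounded}\label{s:sparse}

Here we prove~\eqref{eq:goal} when $\la\to\la_0\in[0,\infty)$. Fix $k\ge0$, and let
$\la'$ be the parameter belonging to $(n,m-k)$. Since $\gamma'\ge1/2$, we have
$0\le\la-\la'\le2k/n=o(\la)$. By~\eqref{eq:Phi},
$(\la')^k\le\Phi(m-k)/\Phi(m)\le\la^k$. So Theorem~\ref{t:multi} gives
\begin{equation}\label{eq:ratio}
\frac{M(m-k)}{M(m)}\sim\Big(\frac\la m\Big)^{2k}.
\end{equation}

Choose one of the $M(m)$ strongly connected multidigraphs uniformly at random. Let
$R$ be the number of unordered pairs of arcs that are \emph{parallel}, that is, have
the same tail and the same head. Then $\pr(R=0)=m!\,S(n,m)/M(m)$.

To compute $\ex[R]_p$ for fixed $p$, consider a list of $p$ distinct pairs of arc
labels. The pairs are the edges of a graph on the labels involved, with, say, $w$
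vertices and $\alpha$ components. All the listed pairs are parallel in exactly
$M(m-w+\alpha)$ of our multidigraphs, because keeping just one arc from each
component does not affect strong connectedness. There are $O(m^w)$ lists with given
$w$ and $\alpha$, so by~\eqref{eq:ratio} they contribute $O(m^{2\alpha-w})$. This is
$o(1)$ unless $w=2\alpha$, which means that the pairs are disjoint. Hence
\[
\ex[R]_p=\frac{[m]_{2p}}{2^p}\,\frac{M(m-p)}{M(m)}+o(1)\to(\la_0^2/2)^p .
\]
By the method of moments $\pr(R=0)\to e^{-\la_0^2/2}$, which
proves~\eqref{eq:goal} in this case.

\section{Denser case: $c\to\infty$}\label{s:dense}

Now let $c\to\infty$ with $c=O(\log n)$. Put
\[
P=S(n,m)\Big/\binom{n^2}m,\qquad Q(m)=M(m)/n^{2m},\qquad k=\lceil c^3\rceil .
\]
We show that $P\sim Q(m)$.

Draw an infinite sequence of arcs independently and uniformly from $[n]^2$. Let
$\Gamma$ be the digraph formed by the first $m$ distinct arcs, and let $Z$ be the
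number of draws needed to obtain them. By symmetry, $\Gamma$ is uniformly distributed
and independent of $Z$. The expected number of repeated arcs in the first $m+k$ draws
is at most $(m+k)^2/n^2=o(k)$, so $\pr(Z\le m+k)\to1$ by Markov's inequality.

If the first $m$ draws form a strongly connected multidigraph, then $\Gamma$ is
strongly connected. If $\Gamma$ is strongly connected and $Z\le m+k$, then the first
$m+k$ draws form a strongly connected multidigraph. Therefore
\begin{equation}\label{eq:sandwich}
Q(m)\le P\le\frac{Q(m+k)}{\pr(Z\le m+k)}=(1+o(1))\,Q(m+k).
\end{equation}
By~\eqref{eq:Phi} we have $\Phi(m+k)\le\la^{-k}\Phi(m)$. So Theorem~\ref{t:multi}
gives
\[
\frac{Q(m+k)}{Q(m)}\le(1+o(1))\Big(\frac{m+k}{n\la}\Big)^{2k}
=(1+o(1))\Big(\frac{1+k/m}{1-e^{-\la}}\Big)^{2k}=1+o(1),
\]
because $k^2=o(m)$ and $ke^{-\la}\le ke^{1-c}\to0$. Thus $P\sim Q(m)$. Finally,
$\binom{n^2}m\sim e^{-c^2/2}n^{2m}/m!$ and $0\le c^2-\la^2\le2c^2e^{-\la}\to0$. This
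gives~\eqref{eq:goal} and completes the proof of Theorem~\ref{t:main}.

\section{Loop-free case}\label{s:loopfree}

Loops, like duplicate arcs, have no effect on strong connectedness, so they can be
removed in the same way.

\begin{proof}[\bf Proof of Theorem~\ref{t:loopfree}]
Since $c(1-e^{-\la})^2=\la^2/c$, we must show that
\begin{equation}\label{eq:goal0}
m!\,S_0(n,m)\sim e^{-\la^2/2-\la^2/c}M(m).
\end{equation}

Suppose first that $\la$ has a finite limit. In the random multidigraph of
Section~\ref{s:sparse}, let $L$ be the number of loops. To compute
$\ex([R]_p[L]_q)$, list $p$ distinct pairs of labels, to be parallel, and $q$ distinct
\emph{marked} labels, to be loops. Suppose that the graph on all the labels involved
has $w$ vertices, $\alpha$ components with no marked vertex, and $\beta$ other
components. Keep one arc from each of the former components. Delete the arcs of each
of the latter, recording the vertex at which they sit. This shows that exactly
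$n^\beta M(m-w+\alpha)$ strongly connected multidigraphs meet the requirements.
By~\eqref{eq:ratio}, such lists contribute $O(m^{2\alpha+\beta-w})$. This is $o(1)$
unless the pairs and the marked labels are all disjoint. Hence
\[
\ex([R]_p[L]_q)=\frac{[m]_{2p+q}}{2^p}\,\frac{n^qM(m-p-q)}{M(m)}+o(1)
=\Big(\frac{\la^2}2\Big)^p\Big(\frac{\la^2}c\Big)^q+o(1).
\]
So $R$ and $L$ converge to independent Poisson variables, and~\eqref{eq:goal0}
follows from $\pr(R=L=0)=m!\,S_0(n,m)/M(m)$.

Suppose now that $c\to\infty$. In Section~\ref{s:dense}, let $\Gamma$ consist instead
of the first $m$ distinct arcs that are not loops, and put
$P=S_0(n,m)/\binom{n^2-n}m$. Again $\Gamma$ is uniform and independent of the number
$Z$ of draws needed. The expected number of loops in $m+k$ draws is
$(m+k)/n=o(k)$, so~\eqref{eq:sandwich} still holds and $P\sim Q(m)$. Since
$\binom{n^2-n}m\sim e^{-c-c^2/2}n^{2m}/m!$ and $c^2-\la^2\to0$, we
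obtain~\eqref{eq:goal0}.
\end{proof}

\end{document}
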